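# Which noncommutative spaces have a frame bundle?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majid based quantum Riemannian geometry on frame resolutions and constructed them for quantum homogeneous spaces and braided groups. We give a necessary and sufficient condition for a finitely generated bimodule over an arbitrary algebra to be associated to a quantum principal bundle. When it holds, we construct a universal frame bundle, and an orthogonal one for metrics of scalar quantum dimension. Every connection on the bimodule comes from these bundles. We also determine exactly when a metric admits a torsion-free, cotorsion-free connection. For finite graphs, the obstructions to a frame bundle are the ADE Dynkin diagrams.

## 1. Introduction

Let $k$ be any field and $A\neq0$ a unital $k$-algebra. Hopf algebras have bijective antipode. We write $\otimes$ for $\otimes_k$, and juxtaposition of modules means $\otimes_A$.

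A *principal bundle* over $A$ is a right $H$-comodule algebra $P$ with $P^{\mathrm{co}H}=A$, faithfully flat as a right $A$-module, for which
$$\mathrm{can}:P\otimes_AP\to P\otimes H,\qquad p\otimes p'\mapsto pp'_{(0)}\otimes p'_{(1)}$$
is bijective. A left comodule $V$ gives the associated bimodule $F(V)=P\,\square_H V$. A *framing* of a bimodule $E$ is a tuple $(P,H,V,\phi)$ with $\phi:E\to F(V)$ a bimodule isomorphism. Its *dimension* is $\dim V$.

Majid's frame resolutions [M, Def. 3.2] are the case $E=\Omega^1$, except that he asks only that $P$ be flat and $\phi$ left linear. Thus every framing of $\Omega^1$ is a frame resolution. The universal calculus is free as a left module, so the existence problem really concerns general calculi.

### Previous results

Majid constructed frame resolutions for quantum homogeneous spaces and braided groups [M, Props. 4.3, 4.4], and later treated non-universal calculi [M2], [BM]. He left open the choice of structure quantum group and the definition of a canonical frame bundle. Hajac and Matthes framed the quantum plane [HM]. Invertible bimodules are framed by strongly $\mathbb Z$-graded algebras [BB]. Wagner treated C\*-algebraic $SO(n)$-bundles [W], and Gava studied reductions of a given frame resolution [G].

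The strongest related classification results are categorical. For $SL_q(2)$, the case $A=k$ is due to Bichon [B], and the case $A=k^X$ with $X$ finite was studied by Etingof and Ostrik [EO], [O]. Flake, Gruber and Heidersdorf [FGH, §3] recently classified tensor functors from the comodules of the free Hopf algebra $H_2$ (defined below) to any *tensor category*. These functors correspond to the unbounded objects of Coulembier and Etingof [CE].

Bimodules over a general algebra do not form a tensor category. The unit need not be simple, cokernels of maps between dualizable objects need not be dualizable, and nonzero evaluations need not be onto. Our results cover all algebras.

Levi-Civita connections, in various senses, are known for quantum projective spaces [Mat] and irreducible quantum flag manifolds [BGKO], and under additional hypotheses in other settings [AW], [MR], [AH]. Majid's original notion asks for vanishing torsion and cotorsion. For it, closedness of the metric appears in the classical and universal cases in [M, Cor. 2.10, Prop. 3.6].

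### Definitions

A *chain* is a family of bimodules $(E_i)_{i\in\mathbb Z}$ with bimodule maps
$$\mathrm{ev}_i:E_iE_{i+1}\to A,\qquad \mathrm{coev}_i:A\to E_{i+1}E_i$$
satisfying the zigzag identities
$$(\mathrm{ev}_i\otimes1)(1\otimes\mathrm{coev}_i)=\mathrm{id},\qquad(1\otimes\mathrm{ev}_i)(\mathrm{coev}_i\otimes1)=\mathrm{id}.$$
Each $E_i$ is then finitely generated projective on both sides. Call $E$ *rigid* if $E=E_0$ in some chain. The chain consists of the iterated duals of $E$ and is unique up to unique isomorphism fixing $E_0$.

A *quantum metric* on $E$, in the sense of [BM], is a constant chain: $E_i=E$, $\mathrm{ev}_i=(\ ,\ )$ and $\mathrm{coev}_i(1)=g$. So a quantum metric makes $E$ rigid. Its *quantum dimension* is the central element $\delta=(\ ,\ )(g)\in A$.

For $a\le b$, let $Q[b,a]$ be the quotient of $E_bE_{b-1}\cdots E_a$ by the images of all insertions of a coevaluation in two adjacent places. Its *length* is $b-a+1$. For a quantum metric these are the graded pieces of $T_A(E)/(g)$.

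**Definition.** A rigid bimodule is *everywhere unbounded* if $Q[b,a]\otimes_AL\neq0$ for all $a\le b$ and all simple left $A$-modules $L$.

Let $I=\mathbb Z$ or $I=\mathbb Z/1$, and let $B\in GL_n(k)$. Consider the algebra generated by the entries of $n\times n$ matrices $u_i$, $i\in I$, with relations
$$u_iBu_{i+1}^t=B,\qquad u_{i+1}^tB^{-1}u_i=B^{-1}.\tag{1}$$
It is a Hopf algebra with matrix coproducts and $S(u_i)=Bu_{i+1}^tB^{-1}$, and $k^n$ is a left comodule through $u_0$. We use two cases.

- For $I=\mathbb Z$ and $B=1$ it is $H_n$, the free Hopf algebra with bijective antipode on a matrix coalgebra [S1].
- For $I=\mathbb Z/1$ it is $H(B)$, the quantum group of the bilinear form $B$ [DL].

### New results

**Theorem 1.** Let $E$ be an $A$-bimodule and $n\ge2$.

(a) $E$ has an $n$-dimensional framing if and only if it is rigid and everywhere unbounded. In particular, existence does not depend on $n$.

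(b) In that case there is a framing $(P,H_n,k^n,\phi)$, unique up to isomorphism, and it is universal. For every framing $(P',H',k^n,\phi')$ there is an isomorphism of comodule algebras $P\cong P'\,\square_{H'}H_n$, where the Hopf map $H_n\to H'$ is determined by the coaction on $k^n$.

If $E$ is finitely generated as a left module, the only other framings have dimension $0$ or $1$. These exist exactly when $E$ is zero or invertible, respectively (§4). So Theorem 1 settles existence for all such bimodules.

If $E$ has a quantum metric, call a framing with $V=k^n$ *$B$-orthogonal* if the form $B:V\otimes V\to k$ is colinear and $\phi$ identifies $(\ ,\ )$ with $F(B)$.

**Theorem 2.** Let $E$ have a quantum metric, and let $B\in GL_n(k)$ with $n\ge2$. A $B$-orthogonal framing exists if and only if $E$ is everywhere unbounded and $\delta=\mathrm{tr}(B^{-1}B^t)$. Theorem 1(b) then holds for $B$-orthogonal framings, with $H(B)$ in place of $H_n$.

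For $B=\begin{pmatrix}0&1\\-q&0\end{pmatrix}$ one has $H(B)\cong\mathcal O(SL_q(2))$, and the trace is $-q-q^{-1}$. So over an algebraically closed field, an everywhere unbounded bimodule with a metric of scalar quantum dimension has an $SL_q(2)$ frame bundle, whatever its rank.

A *rank function* on $A$ is a homomorphism $\tau:K_0(A)\to\mathbb R$ with $\tau(A)=1$ that is nonnegative on finitely generated projective right modules.

**Theorem 3.**

(a) Let $A$ be commutative or right Noetherian, and let $E$ be rigid. If $\tau(E_i)\ge2$ for all $i$ and all rank functions $\tau$, then $E$ is everywhere unbounded.

(b) The bimodule $\Omega^1$ of a finite connected simple graph has a framing if and only if the graph is not one of $A_m$ $(m\ge3)$, $D_m$ $(m\ge4)$, $E_6$, $E_7$, $E_8$.

(c) For the graph $A_3$ there is no frame resolution even in Majid's weaker sense.

Now let $(\Omega,d)$ be a differential graded algebra generated by $\Omega^0=A$ and $dA$, with $\Omega^1$ finitely generated projective as a left module. Call $g\in\Omega^1\otimes_A\Omega^1$ *nondegenerate* if $f\mapsto(1\otimes f)g$ is a bijection ${}_A\mathrm{Hom}(\Omega^1,A)\to\Omega^1$. Quantum metrics are nondegenerate. A left connection $\nabla$ on $\Omega^1$ has torsion and cotorsion
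$$T_\nabla=\wedge\nabla-d,\qquad \mathrm{co}T_\nabla=\big(d\otimes1-(\wedge\otimes1)(1\otimes\nabla)\big)g.$$
In $Y=\Omega^1\otimes_A\Omega^1\otimes_A\Omega^1$ put $R_{12}=\ker(\wedge\otimes1)$ and $R_{23}=\ker(1\otimes\wedge)$. Let $\widehat\Omega^3=Y/(R_{12}+R_{23})$. This equals $\Omega^3$ if $\Omega$ is quadratic.

**Theorem 4.**

(a) For any first-order calculus on $A$, every left connection on $E$ is induced by a strong connection on the universal bundle of Theorem 1. The same holds for that of Theorem 2.

(b) A nondegenerate $g=\sum g^1\otimes g^2$ admits a torsion-free, cotorsion-free connection if and only if
$$\widehat dg:=\sum\,(dg^1\cdot g^2-g^1\cdot dg^2)=0\quad\text{in }\widehat\Omega^3.$$
These connections then form an affine space over $R_{12}\cap R_{23}$.

For quadratic $\Omega$ the condition reads $d(\wedge g)=0$. Theorems 1, 3(a) and 4 therefore give the following, with no symmetry assumption on $A$.

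**Corollary.** Let $A$ be right Noetherian, with a quadratic calculus and a quantum metric satisfying $\wedge g=0$. Suppose $\tau(\Omega^1)\ge2$ for every rank function $\tau$. Then $\Omega^1$ has a frame resolution with a strong connection whose covariant derivative is torsion-free and cotorsion-free.

As in [M], strong connections use the universal calculus on $P$. We make no claim about the stronger condition $\nabla g=0$ for bimodule connections.

### Standard facts

We use the following facts about a principal bundle.

**(F1)** $F$ is exact and preserves direct sums. There is a colinear map $j:H\to P$ with $j(1)=1$ ([Sn, Thm. I], [D]).

**(F2)** Multiplication in $P$ gives isomorphisms $P\otimes_AF(U)\cong P\otimes U$ and $F(U)\otimes_AF(U')\cong F(U\otimes U')$ [S2].

**(F3)** Strong connections correspond to left $A$-linear, colinear splittings $s:P\to A\otimes P$ of the multiplication with $s(1)=1\otimes1$. The covariant derivative is $D_sp=1\otimes p-s(p)$ [DGH]. Such a splitting exists [SS].

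## 2. Exactness

Fix a chain and an index $i$. Put $Q^m=Q[i+m,i+1]$, $Q^0=A$ and $Q^{-1}=0$. Insertion of $\mathrm{coev}_{i+m}$ gives, for $m\ge1$, an exact sequence
$$Q^{m-1}\xrightarrow{\ \iota_m\ }E_{i+m+1}Q^m\longrightarrow Q^{m+1}\longrightarrow0.\tag{2}$$

**Lemma 5.** Suppose $Q[b,a]\otimes_AL\ne0$ for all simple $L$ and all $Q[b,a]$ of length at most $N$. Then, for all $i$ and $1\le m\le N$, the map $\iota_m$ is injective and (2) is a split exact sequence of finitely generated projective right modules.

Step 1 below is a module-theoretic form of the continuant identity of [DKS] and [CE, Prop. 2.2.5].

*Proof.* Let $K[a,b]\subset E_a\cdots E_b$ be the joint kernel of the evaluations on adjacent factors, with $K[a,a-1]=A$. Evaluation gives contractions *of length* $b-a+1\geq1$,
$$c:K[a,b]E_{b+1}\to K[a,b-1],\qquad c':E_{a-1}K[a,b]\to K[a+1,b].$$
By flatness of the $E_j$, their kernels are $K[a,b+1]$ and $K[a-1,b]$.

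Put $K^m=K[i,i+m-1]$, and write $c_m:K^mE_{i+m}\to K^{m-1}$ for $c$. Nested evaluation gives pairings $\beta_m:K^mQ^m\to A$. By the zigzag identities, insertions of coevaluations are transpose to evaluations. Hence $\beta_m$ identifies $K^m$ with the right-module dual of $Q^m$, and $c_m$ is the transpose of $\iota_m$.

Consequently, if $Q^{m-1}$ and $Q^m$ are finitely generated projective right modules and $c_m$ is onto, then $\iota_m$ splits and $Q^{m+1}$ is finitely generated projective. So it suffices to prove that all contractions $c,c'$ of length $m\le N$ are onto.

We use induction on $m$, for all $i$ at once. By the induction hypothesis $Q^m$ is finitely generated projective. Its trace ideal $\mathfrak t=\operatorname{im}\beta_m$ satisfies $Q^m\mathfrak t=Q^m$, so $Q^m\otimes_AL=0$ for every $A/\mathfrak t$-module $L$. The hypothesis forces $\mathfrak t=A$. Thus $\beta_m$ is onto.

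*Step 1.* For $h\ge1$ consider the two maps out of $K^hE_{i+h}Q^{h-1}$: the quotient map $\pi_h$ onto $K^hQ^h$, and $\gamma_h=c_h\otimes1$ to $K^{h-1}Q^{h-1}$. They satisfy $\beta_h\pi_h=\beta_{h-1}\gamma_h$.

Let $Z_h\subset K^hQ^h$ be the image of $K^{h+1}Q^{h-1}$ under $\pi_h$, and let $Z_0=0$. By (2), $\ker\pi_h$ is the image of $K^hQ^{h-2}$. The zigzag identity therefore gives
$$\gamma_h(\ker\pi_h)=Z_{h-1}.\tag{3}$$

We claim that $\ker\beta_h\subset Z_h$ for $h<m$. This is clear for $h=0$. Suppose $h\geq1$ and $\beta_h\pi_hy=0$. Inductively $\gamma_hy\in Z_{h-1}$, so by (3) we may change $y$ by an element of $\ker\pi_h$ and assume $\gamma_hy=0$. Since $c_h$ is onto with kernel $K^{h+1}$, the element $y$ comes from $K^{h+1}Q^{h-1}$. This proves the claim.

Now $\beta_{m-1}\gamma_m=\beta_m\pi_m$ is onto, and $\operatorname{im}\gamma_m\supset Z_{m-1}\supset\ker\beta_{m-1}$. Hence $\gamma_m$ is onto, that is, $\operatorname{coker}(c_m)\otimes_AQ^{m-1}=0$.

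*Step 2.* The composite of the contractions $c'$ of lengths $m-1,\dots,1$ is onto. By the zigzag identities it factors through a bimodule surjection $Q^{m-1}K[i+2,i+m]\to A$. With Step 1 this gives $\operatorname{coker}c_m=0$. So every $c$ of length $m$ is onto.

*Step 3.* For $m=1$ the maps $c$ and $c'$ are the same evaluations. For $m\ge2$, shift indices and consider the commutative diagram with exact rows
$$\begin{array}{ccccccc}
&E_0K[1,m]&\to&E_0K[1,m-1]E_m&\to&E_0K[1,m-2]&\to0\\
&\downarrow&&\downarrow&&\downarrow\\
0\to&K[2,m]&\to&K[2,m-1]E_m&\to&K[2,m-2].
\end{array}$$
The vertical maps are given by $c'$, and $K[2,0]$ means $0$. The middle vertical map is onto by induction. The map between the last two vertical kernels is $c:K[0,m-1]E_m\to K[0,m-2]$, which is onto by Step 2. By the snake lemma the left vertical map is onto. ∎

**Lemma 6.** If $E_i\otimes_AL$ is neither zero nor simple for every $i$ and every simple $L$, then $E$ is everywhere unbounded. In particular this holds for $A=k$ and $2\le\dim E<\infty$.

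*Proof.* Fix $i$ and $L_0=L$. We construct simple modules $L_m$ and surjections $E_{i+m}L_{m-1}\to L_m$. All modules involved are finitely generated, so the nonzero ones have simple quotients. Let $L_1$ be any simple quotient of $E_{i+1}L_0$. Given $L_m$, the composite
$$L_{m-1}\to E_{i+m+1}E_{i+m}L_{m-1}\to E_{i+m+1}L_m$$
is not onto, since its target is neither zero nor simple. Let $L_{m+1}$ be a simple quotient of its cokernel. The resulting surjection $E_{i+m}\cdots E_{i+1}L\to L_m$ kills every coevaluation insertion. Hence $Q^mL\ne0$. ∎

## 3. The frame algebra

We treat Theorems 1 and 2 together. In this section $E$ is everywhere unbounded, $n\ge2$, and one of the following holds:

- $I=\mathbb Z$ and $B=1$;
- $I=\mathbb Z/1$, the chain is a quantum metric, and $\delta=\mathrm{tr}(B^{-1}B^t)$.

Let $V_i=k^n$, with $\mathrm{ev}(v_a\otimes v_b)=B_{ab}$ and $\mathrm{coev}(1)=\sum(B^{-1})_{ab}\,v_a\otimes v_b$. This is a chain of vector spaces. In the second case its quantum dimension is $\delta$.

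For a word $w=(w_1,\dots,w_l)$ in $I$ put
$$E_w=E_{w_1}\cdots E_{w_l},\qquad V_w=V_{w_1}\otimes\dots\otimes V_{w_l},\qquad W_w=V_w^*=V_{w_1}^*\otimes\dots\otimes V_{w_l}^*.$$
Let $w\setminus p$ be $w$ with the letters in places $p,p+1$ deleted. Call $p$ a *cup place* if $w_p=w_{p+1}+1$, and a *cap place* if $w_{p+1}=w_p+1$.

A *move* is a coevaluation $\cup_p:w\setminus p\to w$ at a cup place, or an evaluation $\cap_p:w\to w\setminus p$ at a cap place. A move $f:w\to w'$ induces maps $f:E_w\to E_{w'}$, $f:V_w\to V_{w'}$ and $f^*:W_{w'}\to W_w$. In composites, places keep their labels from the longest word.

Let $T=\bigoplus_wE_w\otimes W_w$, an algebra under concatenation. Let $J$ be the span of all elements
$$fx\otimes\xi-x\otimes f^*\xi\qquad(f:w\to w'\text{ a move},\ x\in E_w,\ \xi\in W_{w'}).\tag{4}$$
This is an ideal. Define $P=T/J$. This is the usual Tannakian formula (compare [S2]); the difficulty is to show that it does not collapse.

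Define
$$\partial=\sum\cup_p:\ C_w=\bigoplus_{p\text{ cup}}E_{w\setminus p}\to E_w,\qquad\partial'=\sum\cap_r^*:\ C'_w=\bigoplus_{r\text{ cap}}W_{w\setminus r}\to W_w,$$
with cokernels $\bar E_w$ and $\bar W_w$. Cutting $w$ at each place that is not a cup place divides it into *descending runs*. By right exactness of $\otimes_A$, the bimodule $\bar E_w$ is the tensor product of the $Q$'s of these runs. By Lemma 5 it is a projective right module.

**Lemma 7.** The kernel of $\partial$ is spanned by the *trivial syzygies*
$$(\cup_{p'}y)_p-(\cup_py)_{p'},$$
where $p,p'$ are cup places with $p+2\le p'$, $y\in E_{w\setminus\{p,p'\}}$, and subscripts indicate summands of $C_w$. The same holds for $\partial'$ with $\cap^*$ in place of $\cup$.

*Proof.* Induct on the length of $w=(w_1,w')$. If $1$ is not a cup place, then $\partial_w=1\otimes\partial_{w'}$, and the claim follows from flatness of $E_{w_1}$.

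Otherwise write $w'=(w_2,w'')$, so that $C_w=E_{w''}\oplus E_{w_1}C_{w'}$. Let the first run of $w'$ have length $m$, and let $v$ be the rest of $w'$. For suitable $i$ we have $\bar E_{w'}=Q^m\bar E_v$ and $\bar E_{w''}=Q^{m-1}\bar E_v$.

Let $(x,z)\in\ker\partial$. Projecting to $E_{w_1}\bar E_{w'}$ gives $(\iota_m\otimes1)\bar x=0$. Since $\iota_m$ is split injective as a right-module map, $\bar x=0$. So $x$ is a sum of insertions at cup places $p'\ge3$. Subtracting trivial syzygies for the pairs $(1,p')$, we may assume $x=0$. Then $z\in E_{w_1}\otimes_A\ker\partial_{w'}$, and induction applies.

For $\partial'$, the spaces $V_{-i}^*$ form a chain whose coevaluations are the maps $\mathrm{ev}^*$. It is everywhere unbounded by Lemma 6, so the same argument applies. ∎

**Proposition 8.** For the filtration by word length,
$$\operatorname{gr}_lP\cong\bigoplus_{|w|=l}\bar E_w\otimes\bar W_w.$$
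In particular $A\oplus\bigoplus_i(E_i\otimes V_i^*)$ embeds in $P$. As a right module, $P$ is the direct sum of $A$ and a projective module.

*Proof.* Let $J_l$ be the span of the relations (4) in which both words have length at most $l$. We show that
$$J_l\cap T_{\le l-1}=J_{l-1}.\tag{5}$$

For $|w|=l$ define $\rho_w:(C_w\otimes W_w)\oplus(E_w\otimes C'_w)\to J_l$ on the two kinds of summand by
$$x\otimes\xi\mapsto\cup_px\otimes\xi-x\otimes\cup_p^*\xi,\qquad x\otimes\xi\mapsto x\otimes\cap_r^*\xi-\cap_rx\otimes\xi.$$
Then $J_l=J_{l-1}+\sum_{|w|=l}\operatorname{im}\rho_w$. The length-$l$ part of $\rho_w$ is $\Lambda_w=(\partial\otimes1,\ 1\otimes\partial')$, with values in the summand $E_w\otimes W_w$. So it suffices to show $\rho_w(\ker\Lambda_w)\subset J_{l-2}$.

By the Künneth formula over $k$, the space $\ker\Lambda_w$ is spanned by three kinds of element.

(i) *Elements of $\ker\partial\otimes W_w$.* Use Lemma 7. A trivial syzygy tensored with $\xi$ maps to
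$$\cup_py\otimes\cup_{p'}^*\xi-\cup_{p'}y\otimes\cup_p^*\xi.$$
Modulo $J_{l-2}$ both terms equal $y\otimes(\cup_p\cup_{p'})^*\xi$, because disjoint moves commute.

(ii) *Elements of $E_w\otimes\ker\partial'$.* The same argument applies with caps.

(iii) *Elements $(x\otimes\cap_r^*\xi,\ -\cup_px\otimes\xi)$ with $x\in E_{w\setminus p}$ and $\xi\in W_{w\setminus r}$.* The image is $hx\otimes\xi-x\otimes h^*\xi$, where $h=\cap_r\cup_p$. There are three cases.

- If $|p-r|=1$, then $h$ is the identity by a zigzag identity, and the image is zero.
- If $p=r$, then $I=\mathbb Z/1$ and $h$ is the scalar $\delta$ for both chains. The image is zero.
- If $|p-r|\ge2$, then $h=\cup_p\cap_r$ passes through a word of length $l-4$. The image is a sum of two relations in $J_{l-2}$.

This proves (5), and hence $J\cap T_{\le l}=J_l$ for all $l$. Therefore $\operatorname{gr}_lP=\bigoplus_{|w|=l}\operatorname{coker}\Lambda_w$, as claimed. These right modules are projective, so the filtration splits. ∎

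## 4. Proofs of Theorems 1 and 2

### Existence

Keep the setting of §3. Let $R$ be an algebra with an algebra map $A\to R$. A *frame* in $R$ is a family of bimodule maps $\phi_i:E_i\to R\otimes V_i$ whose products $\phi_w:E_w\to R\otimes V_w$ commute with all moves. By (4), frames correspond to algebra maps $P\to R$ extending $A\to R$, through $[x\otimes\xi]\mapsto(1\otimes\xi)\phi_w(x)$. The tautological frame in $P$ is $\phi_w(x)=\sum_a[x\otimes v^a]\otimes v_a$, for dual bases of $V_w$ and $W_w$.

Apply the construction with $A=k$ and $E_i=V_i$, and call the result $H$. With $(u_i)_{ab}=[v_a\otimes v^b]$, its relations are exactly (1). So $H$ is $H_n$ or $H(B)$, and its tautological frame consists of the coactions $\lambda:V_i\to H\otimes V_i$.

The maps $(1\otimes\lambda)\phi_i$ form a frame in $P\otimes H$. They define the algebra map
$$\Delta_P[x\otimes\xi]=\sum_a[x\otimes v^a]\otimes[v_a\otimes\xi].$$
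This formula is coassociative and counital. So $P$ is a comodule algebra, and $\phi_i$ takes values in $P\,\square_HV_i$.

Define $\Phi_w:P\otimes_AE_w\to P\otimes V_w$ by $p\otimes x\mapsto p\phi_w(x)$. Write $\mathrm{coev}_i(1)=\sum_b f^b\otimes e_b\in E_{i+1}E_i$. For $v\in V_i$, let $\langle v,-\rangle:P\otimes V_{i+1}\to P$ be induced by evaluation. Put
$$\Psi_i(p\otimes v)=\sum_bp\,\langle v,\phi_{i+1}(f^b)\rangle\otimes e_b.$$
Compatibility of $\phi$ with coevaluation and the zigzag identity for $V$ give $\Phi_i\Psi_i=\mathrm{id}$. Compatibility with evaluation gives
$$\Psi_i\Phi_i(p\otimes e)=\sum_bp\,\mathrm{ev}_i(e\otimes f^b)\otimes e_b=p\otimes e.$$
So each $\Phi_i$ is bijective. Applying them one letter at a time shows that each $\Phi_w$ is bijective.

As a left $A$-module, $P$ has the presentation
$$\bigoplus_{f:w\to w'}E_w\otimes W_{w'}\longrightarrow\bigoplus_wE_w\otimes W_w\longrightarrow P\longrightarrow0.\tag{6}$$
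The same presentation with $V$ in place of $E$ gives $H$. Apply $P\otimes_A-$ to (6) and use the isomorphisms $\Phi_w$, which commute with moves. We obtain a bijection $P\otimes_AP\to P\otimes H$ given by
$$p\otimes[x\otimes\xi]\mapsto\sum_ap[x\otimes v^a]\otimes[v_a\otimes\xi].$$
This map is $\mathrm{can}$.

By Proposition 8, $P$ is faithfully flat on the right and has a right-linear retraction $\mathrm{pr}:P\to A$. If $p$ is coinvariant, injectivity of $\mathrm{can}$ gives $1\otimes_Ap=p\otimes_A1$. Applying $\mathrm{pr}\otimes1$ gives $p=\mathrm{pr}(p)\in A$. Thus $P$ is a principal bundle over $A$.

By (F2), the map $\phi=\phi_0:E\to F(V_0)$ becomes $\Phi_0$ after applying $P\otimes_A-$. By faithful flatness it is an isomorphism. In the metric case it is $B$-orthogonal by construction.

### Necessity

Let $E\cong F(V)$ with $2\le\dim V<\infty$. Since the antipode is bijective, $V$ lies in a chain of comodules. By (F2), its image under $F$ is a chain, so $E$ is rigid.

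By exactness, $Q[b,a]\cong F(U)$, where $U$ is the corresponding quotient for the chain of $V$. Lemma 6 gives $U\ne0$, so the appropriate dual comodule $U'$ has a surjective evaluation $U'\otimes U\to k$. Hence $F(U')F(U)\to A$ is onto, and $F(U)L\ne0$ for every $L\ne0$.

A $B$-orthogonal framing matches the evaluations of $E$ and $F(V)$. It therefore matches the coevaluations, which the evaluations determine. So $\delta=\mathrm{tr}(B^{-1}B^t)$.

### Universality

Let $(P',H',k^n,\phi')$ be a framing, with functor $F'$ and coaction matrix $u'_0$.

If $I=\mathbb Z$, define $u'_i$ for all $i$ by $u'_{i+1}=S(u'_i)^t$. If $I=\mathbb Z/1$, colinearity of $B$ is the first relation in (1), and it implies the second because $u'_0$ is invertible. In both cases we get a Hopf map $H\to H'$, and $(V_i)$ is a chain of $H'$-comodules.

By uniqueness of duals, or by $B$-orthogonality, $\phi'$ extends to an isomorphism of chains $E_i\cong F'(V_i)$. This is a frame in $P'$. It gives an algebra map $\psi:P\to P'$ fixing $A$, with $(\psi\otimes1)\phi=\phi'$.

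The presentation (6) of $H$ is a sequence of left $H'$-comodules, with coaction on the factors $V_w$. By (F1) and (F2), the functor $F'$ turns it into the presentation (6) of $P$. The resulting bijection $P\to P'\,\square_{H'}H$ is $(\psi\otimes1)\Delta_P$, which is a map of $H$-comodule algebras.

If $H'=H$ with its standard coaction on $k^n$, this says that $\psi$ is an isomorphism of framings. That proves uniqueness. ∎

**Other dimensions.** If $E$ is finitely generated on the left, so is the free $P$-module $P\otimes V\cong P\otimes_AE$. Hence $\dim V<\infty$, and $V=0$ exactly when $E=0$. If $\dim V=1$, then $E$ is invertible by (F2). Conversely, an invertible $E$ is framed by the strongly graded algebra $\bigoplus_{m\in\mathbb Z}E^{\otimes_A m}$ [BB].

## 5. Proof of Theorem 3

**(a)** Each simple quotient ring $A/\mathfrak m$ embeds in a simple Artinian ring, by Goldie's theorem. Normalized length over that ring gives a rank function $\tau_{\mathfrak m}$ on $A$ that factors through $K_0(A/\mathfrak m)$.

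Suppose the hypothesis of Lemma 5 holds for some $N\ge0$; it is vacuous for $N=0$. Then $Q^0,\dots,Q^{N+1}$ are finitely generated projective on the right. Fix $\tau$ and put $t_m=\tau(Q^m)$, so that $t_0=1$ and $t_1\ge2$.

If $t_m>0$, then $M\mapsto\tau(M\otimes_AQ^m)/t_m$ is again a rank function. So $\tau(E_{i+m+1}Q^m)\ge2t_m$, and Lemma 5 gives $t_{m+1}-t_m\ge t_m-t_{m-1}$ for $1\le m\le N$. By induction, $t_{N+1}\ge N+2$.

If the trace ideal of $Q^{N+1}$ lay in a maximal ideal $\mathfrak m$, we would have $\tau_{\mathfrak m}(Q^{N+1})=0$, a contradiction. So the trace ideal is $A$, and $Q^{N+1}L\ne0$ for all $L\ne0$. Thus the hypothesis holds for $N+1$.

**(b)** More generally, let $A=k^X$ with $X$ finite, and let $E$ be any finite-dimensional bimodule. Put $M_{xy}=\dim e_xEe_y$. Then $E$ is rigid, and $E_i$ has matrix $M$ for even $i$ and $M^t$ for odd $i$. The *double* of $E$ is the bipartite multigraph on $X\sqcup X$ with adjacency matrix $G=\begin{pmatrix}0&M\\M^t&0\end{pmatrix}$.

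*Claim. $E$ is everywhere unbounded if and only if no component of its double is an ADE diagram.*

A simple module $L$ and the parity of $i$ determine a vertex of the double, and every vertex arises in this way. Let $\varrho$ be the spectral radius of its component and $\nu$ a positive eigenvector on that component.

Place the dimension vectors $d_m$ of $Q^mL$ alternately in the two copies of $X$. They are supported on that component. By (2), $d_{m+1}\ge Gd_m-d_{m-1}$. So $t_m=\nu\cdot d_m$ satisfies
$$t_{-1}=0,\qquad t_0>0,\qquad t_{m+1}\ge\varrho\, t_m-t_{m-1}.$$
If $\varrho\ge2$, the sequence $t_m$ is strictly increasing, so $Q^mL\ne0$ for all $m$.

Conversely, if $E$ is everywhere unbounded, Lemma 5 makes the recursion an equality. If $\varrho=2\cos\vartheta<2$, then $t_m=t_0\sin((m+1)\vartheta)/\sin\vartheta$. This is nonpositive for some $m$, a contradiction. The connected loopless multigraphs of spectral radius less than $2$ are exactly the ADE diagrams, so the claim follows.

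For the calculus of a connected simple graph, $M$ is the adjacency matrix. A positive eigenvector of $M$ lifts to the double, so every component of the double has the same spectral radius as the graph. Thus $\Omega^1$ is everywhere unbounded exactly when the graph is not ADE. It is zero only for $A_1$. It is invertible only when $M$ is a permutation matrix, that is, for $A_2$.

**(c)** Here $A=k^3$ is semisimple, so any extension $A\subset P$ is faithfully flat. A frame resolution would therefore give a framed bimodule $F(V)$ isomorphic to $\Omega^1$ as a left module. Its matrix has row sums $1,2,1$. It is neither zero nor invertible, so it must be everywhere unbounded.

Its double has six vertices and four edges, so at least two components are trees. One of them has at most three vertices and is of type $A$. This contradicts the claim. ∎

## 6. Proof of Theorem 4

**(a)** The argument works for any finite-dimensional framing in which $1$ and the matrix coefficients $u_{ab}$ of $V$ are linearly independent. For $H_n$ and $H(B)$, this independence is Proposition 8 with $A=k$.

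Let $\Omega^1_u=\ker(A\otimes A\to A)$, so that $\Omega^1_u\otimes_AP=\ker(A\otimes P\to P)$. For a strong connection $s$, the map $D_s\otimes1$ restricts to a connection $E\to\Omega^1_u\otimes_AE$, as in [M, Prop. 3.3]. Projection to $\Omega^1$ gives the induced connection $\nabla_s$.

Fix a strong connection $s_0$, and let $\nabla$ be any left connection on $E$. The difference $\nabla-\nabla_{s_0}$ is left linear. Since $E$ is projective, it lifts to a left-linear map $\alpha:E\to\Omega^1_u\otimes_AE$.

The span $C\subset H$ of $1$ and the $u_{ab}$ is a subcoalgebra. As a left comodule it is $k\oplus(V\otimes V^*)$, with coaction on the factor $V$. So
$$F(C)=A\oplus(E\otimes V^*)\subset F(H)=P$$
is a left submodule and a right subcomodule. The right coaction on $E\otimes V^*$ involves only $V^*$. Hence $0\oplus(\alpha\otimes1)$ is a left-linear, colinear map from $F(C)$ to $\mathcal M:=\Omega^1_u\otimes_AP$.

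The quotient $P/F(C)=F(H/C)$ is a projective left module, because $s_0$ splits the multiplication $A\otimes F(H/C)\to F(H/C)$. So our map extends to a left-linear map $\beta:P\to\mathcal M$.

We make this extension colinear by Doi's averaging [D]. With $j$ as in (F1), define
$$\mu:\mathcal M\otimes H\to\mathcal M,\qquad\mu(m\otimes h)=m_{(0)}\,j\big(S(m_{(1)})h\big).$$
This map is left $A$-linear, is colinear for the coaction on the factor $H$, and satisfies $\mu(m_{(0)}\otimes m_{(1)})=m$. Therefore $\tilde\alpha=\mu(\beta\otimes1)\Delta_P$ is left linear and colinear, and it agrees with $0\oplus(\alpha\otimes1)$ on $F(C)$.

In particular $\tilde\alpha(1)=0$, so $s=s_0-\tilde\alpha$ is a strong connection. We have $D_s=D_{s_0}+\tilde\alpha$, and $\tilde\alpha\otimes1$ restricts to $\alpha$ on $E\cong F(V)$. Hence $\nabla_s=\nabla$.

**(b)** Since $\Omega^1$ is finitely generated projective and $g$ is nondegenerate, the map
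$${}_A\mathrm{Hom}(\Omega^1,M)\to\Omega^1\otimes_AM,\qquad\alpha\mapsto(1\otimes\alpha)g\tag{7}$$
is bijective for every left module $M$. Projectivity also provides some connection $\nabla$. Put
$$\mathbf t=(1\otimes T_\nabla)g\in Y/R_{23},\qquad\mathbf c=\mathrm{co}T_\nabla\in Y/R_{12}.$$
Torsion is left linear, so by (7) it vanishes exactly when $\mathbf t=0$. When the images of $\mathbf c$ and $\mathbf t$ in $\widehat\Omega^3$ are added, the terms containing $\nabla$ cancel:
$$[\mathbf c]+[\mathbf t]=\widehat dg.$$
This also shows that $\widehat dg$ is well defined.

By (7), the connections $\nabla+\alpha$ are parametrized bijectively by $y=(1\otimes\alpha)g\in Y$. Passing to $\nabla+\alpha$ replaces $\mathbf t$ by $\mathbf t+(1\otimes\wedge)y$ and $\mathbf c$ by $\mathbf c-(\wedge\otimes1)y$. So $\nabla+\alpha$ is torsion-free and cotorsion-free exactly when $y$ maps to $(\mathbf c,-\mathbf t)$ in the exact sequence
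$$0\to R_{12}\cap R_{23}\to Y\to Y/R_{12}\oplus Y/R_{23}\xrightarrow{(a,b)\mapsto[a]-[b]}\widehat\Omega^3\to0.$$
Such a $y$ exists if and only if $\widehat dg=0$. The solutions then form a coset of $R_{12}\cap R_{23}$. ∎
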